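\documentclass{amsart}

\title[Fixed points and realizations of buildings]{Property $\mathrm{FA}_n$ and low-dimensional realizations of buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\declaretheorem[name=Theorem]{theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FA}{\mathrm{FA}}
\newcommand{\CAT}{\mathrm{CAT}}

\begin{document}

\begin{abstract}
Let $\Delta$ be a building of finite rank. We show that a group with property $\FA_n$ acting on $\Delta$ stabilizes a residue in which any $n+1$ types generate a finite Coxeter group. This determines, for every Kac--Moody group over a finite field, the least dimension of a $\CAT(0)$ complex on which it acts without a fixed point. It also proves Barnhill's conjectural description of the maximal $\FA_n$ subgroups of a Coxeter group. The complexes used in the proof give, in addition, a $\CAT(-1)$ metric on every irreducible building which is neither spherical nor affine.
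\end{abstract}

\maketitle

Let $(W,S)$ be a Coxeter system with $S$ finite, so that
\[
    W=\langle\, S \mid s^2=1,\ (st)^{m_{st}}=1 \text{ whenever } m_{st}<\infty \,\rangle .
\]
For $I\subseteq S$, write $W_I$ for the subgroup generated by $I$. We call $I$ \emph{spherical} if $W_I$ is finite, and \emph{$k$-spherical} if every subset of $I$ with at most $k$ elements is spherical. Our buildings need not be thick or locally finite; in particular, $W$ is itself a building of type $(W,S)$. Actions on buildings are always assumed to preserve types.

Following Farb \cite{Farb}, a group has \emph{property $\FA_n$} if it fixes a point whenever it acts by cellular isometries on a $\CAT(0)$ complex of dimension at most $n$. Here the complex is piecewise Euclidean or hyperbolic, with finitely many isometry types of cells. The case $n=1$ is Serre's property FA \cite{Serre}. The group has \emph{strong $\FA_n$} if the same is true for all isometric actions on complete $\CAT(0)$ spaces of topological dimension at most $n$.

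A building has a $\CAT(0)$ realization, by work of Moussong \cite{Moussong} and Davis \cite{Davis}, whose dimension is the largest size of a spherical subset of $S$. On the other hand, Helly's theorem shows that $W$ has strong $\FA_n$ as soon as $S$ is $(n+1)$-spherical \cite{Barnhill}. These two bounds can be arbitrarily far apart. Barnhill conjectured that the second one is the truth: that $W$ has $\FA_n$ only if $S$ is $(n+1)$-spherical, and more precisely that the maximal $\FA_n$ subgroups of $W$ are the evident parabolic ones. The first statement appears in the literature when
\begin{enumerate}
    \item $n=1$ (see \cite{Serre} and \cite{MT}, the latter also treating maximal FA subgroups),
    \item $W$ is generated by the reflections in a compact Euclidean or hyperbolic simplex (in \cite{Farb}),
    \item $n=2$ (in \cite{Barnhill}, again including maximal subgroups), and
    \item $n\geq 9$ (an observation of Caprace recorded in \cite{Barnhill}).
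\end{enumerate}

We work with an arbitrary group acting on an arbitrary building, and prove the following.

\begin{restatable}{theorem}{mainthm}
\label{thm:main}
    Let $G$ be a group with property $\FA_n$ acting on a building $\Delta$ of type $(W,S)$. Then $G$ stabilizes a residue of $\Delta$ whose type is $(n+1)$-spherical.
\end{restatable}

For large $n$ this is a strong restriction, and it does not depend on the rank. A group with $\FA_8$ must stabilize a residue which is a product of spherical and affine buildings (Corollary~\ref{cor:eight}). This applies to the mapping class group of a closed surface of genus at least $9$.

Theorem~\ref{thm:main} is sharp for Kac--Moody groups. These are the minimal split groups of Tits; see \cite[Chapter 8]{AB}.

\begin{restatable}{theorem}{kmthm}
\label{thm:km}
    Let $G$ be a Kac--Moody group over a finite field, with Weyl group $(W,S)$. Then $G$ has $\FA_n$ if and only if it has strong $\FA_n$, if and only if $S$ is $(n+1)$-spherical.
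\end{restatable}

As one example, let the diagram be a simply laced star with $k\geq 4$ leaves. The Davis realization of the building has dimension $k$. But the diagram is $4$-spherical and contains $\widetilde D_4$, so for every $k$ and every finite field, $G$ has $\FA_3$ and acts without a fixed point on a $4$-dimensional $\CAT(0)$ complex. Such an action cannot in general be obtained by passing to a quotient of $G$, since these groups are often simple modulo their center \cite{CR}.

For Coxeter groups we obtain the Maximal $\FA_n$ Conjecture of \cite{Barnhill}, which contains the first conjecture above.

\begin{restatable}{theorem}{maxthm}
\label{thm:max}
    The maximal $\FA_n$ subgroups of $W$ are exactly the conjugates of the groups $W_I$ with $I$ maximal among the $(n+1)$-spherical subsets of $S$.
\end{restatable}

The complexes behind these results are the following. Regard $\Delta$ as a simplicial complex, so that its vertices are the residues of type $S\setminus\{t\}$ for $t\in S$. Given $T\subseteq S$, let $\Delta_T$ be the subcomplex spanned by the vertices with $t\in T$. We give each maximal simplex of $\Delta_T$ the shape of a fixed simplex $\sigma$ of constant curvature $\kappa\in\{-1,0,1\}$, with facets $\sigma_t$ indexed by $T$. Let $\theta_{st}$ be the dihedral angle between $\sigma_s$ and $\sigma_t$. (If $|T|=2$, we take $\theta_{st}$ to be the length of $\sigma$ when $\kappa=1$, and $0$ otherwise.) Consider the condition
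\begin{enumerate}
    \item[(ANG)] $\pi/m_{st}\leq\theta_{st}\leq\pi/2$ for all distinct $s,t\in T$.
\end{enumerate}
Nothing is required of the generators outside $T$.

\begin{restatable}{theorem}{angthm}
\label{thm:ang}
    If $|T|\geq 2$ and $\sigma$ satisfies \textnormal{(ANG)}, then $\Delta_T$ is $\CAT(\kappa)$.
\end{restatable}

When $\Delta=W$ and $\sigma$ is the fundamental simplex of a minimal infinite $W_T$, this is the $\CAT(0)$ Conjecture of \cite{Barnhill}, to which Barnhill reduced her other two conjectures. She proved it for $|T|\leq3$ by computing Gersten--Stallings angles \cite{Stallings}. In higher dimensions the links are no longer graphs, and such angles do not suffice for a general simplex of groups (Remark~\ref{rem:sharp}). Several $2$-dimensional links of this kind have been studied. Charney and Davis treat branched covers of the $2$-sphere \cite{CD}, and there are $\CAT(1)$ criteria for complexes of shape $A_3$ and $B_3$ due to Goldman \cite{Goldman} and Goldman and Herron \cite{GH}. The $\CAT(1)$ metric on the $2$-skeleton of a simplex in \cite{FGLS} is the case of Theorem~\ref{thm:ang} where $T$ is an initial $A_3$ in a diagram of type $A_m$. The complexes $\Delta_T$ are also the building analogues of Huang's relative Artin complexes \cite{Huang}.

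Because (ANG) leaves room to enlarge the angles, we also get negative curvature.

\begin{restatable}{theorem}{negthm}
\label{thm:neg}
    Let $\Delta$ be an irreducible building which is neither spherical nor affine. Then the simplicial complex $\Delta$ has an invariant piecewise hyperbolic $\CAT(-1)$ metric. So does $\Delta_T$ for some $T$ with $3\leq|T|\leq 10$.
\end{restatable}

Our strategy is to avoid any classification of short loops. Each root of $W$ gives a piecewise linear function on the link, and we show that this function is convex wherever it is positive. A closed geodesic which crosses a wall therefore spends time at least $\pi$ on each side of it. In Section 1, we define the complexes and reduce Theorem~\ref{thm:ang} to the case $\Delta=W$. In Section 2, we prove the convexity statement and Theorem~\ref{thm:ang}. Theorems~\ref{thm:main}, \ref{thm:km} and \ref{thm:max} are proved in Section 3, and Theorem~\ref{thm:neg} in Section 4.

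\section{The complex \texorpdfstring{$\Delta_T$}{Delta T}}

We start with two lemmas about roots. Let $V$ be the real vector space with basis $\{\alpha_s\}_{s\in S}$ and symmetric bilinear form given by $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$, where $m_{ss}=1$ and $\pi/\infty=0$. The group $W$ acts on $V$ by $s(x)=x-2B(x,\alpha_s)\alpha_s$, preserving $B$. The \emph{roots} are the vectors $w\alpha_s$. We use the following standard facts \cite[Chapter 5]{Humphreys}.
\begin{enumerate}
    \item[(R1)] The coefficients of a root are all nonnegative or all nonpositive. The root $w\alpha_s$ is positive if and only if $\ell(ws)>\ell(w)$.
    \item[(R2)] If $w\in W_I$ and $x\in V$, then $wx-x$ lies in the span of $\{\alpha_s\}_{s\in I}$.
    \item[(R3)] Let $D=\{\,\varphi\in V^*:\varphi(\alpha_s)\geq0\text{ for all }s\,\}$. The Tits cone $\bigcup_w wD$ is convex, and each $W$-orbit in it meets $D$ exactly once. The stabilizer of $\varphi\in D$ is generated by the $s$ with $\varphi(\alpha_s)=0$.
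\end{enumerate}
Call a root $\alpha$ \emph{$I$-antidominant} if $B(\alpha,\alpha_s)\leq0$ for all $s\in I$.

\begin{lemma}\label{lemma:antidom}
    Let $\alpha$ be a root with a positive coefficient at some element of $S\setminus I$. Then $W_I\alpha$ consists of positive roots, and one of them is $I$-antidominant.
\end{lemma}

\begin{proof}
    By (R2), every root in the orbit has that same positive coefficient. So it is positive, and it is different from $\alpha_s$ for $s\in I$. If such a root $\alpha'$ has $B(\alpha',\alpha_s)>0$ with $s\in I$, then $s\alpha'$ has smaller depth than $\alpha'$ \cite[Lemma 4.6.2]{BB}. Hence a root of least depth in the orbit is $I$-antidominant.
\end{proof}

\begin{lemma}\label{lemma:coeff}
    Let $\alpha$ be $I$-antidominant and let $v\in W_I$. Write
    \[
        v^{-1}\alpha-\alpha=\sum_{s\in I}b_s\alpha_s,\qquad \nu_s=-B(\alpha,\alpha_s),\qquad \mu_s=-B(v^{-1}\alpha,\alpha_s).
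    \]
    Then for $s\in I$,
    \begin{enumerate}
        \item $b_s\geq0$, and $b_s\geq2\nu_s$ if $s$ occurs in a reduced word for $v$,
        \item $\mu_s\geq0$ if $\ell(vs)>\ell(v)$, and
        \item $\sum_{s\in I}b_s(\nu_s+\mu_s)=0$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Let $v=s_1\cdots s_k$ be reduced, and put $v_i=s_1\cdots s_i$. Then
    \[
        v_i^{-1}\alpha-v_{i-1}^{-1}\alpha=-2B(\alpha,v_{i-1}\alpha_{s_i})\,\alpha_{s_i}.
    \]
    The root $v_{i-1}\alpha_{s_i}$ is positive and supported in $I$, so the scalar on the right is nonnegative. If $s_i$ is the first occurrence of $s$, then this root has coefficient $1$ at $s$, and the scalar is at least $2\nu_s$. This gives (1). For (2), note that $\mu_s=-B(\alpha,v\alpha_s)$ and that $v\alpha_s$ is positive and supported in $I$. Statement (3) is the identity $B(v^{-1}\alpha-\alpha,\,v^{-1}\alpha+\alpha)=0$.
\end{proof}

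\subsection{Definition of the complex}

Fix a nonempty $T\subseteq S$, put $U=S\setminus T$, and let $\sigma$ be a simplex with facets $\sigma_t$, $t\in T$. For $q\in\sigma$, set
\[
    S(q)=U\cup\{\,t\in T: q\in\sigma_t\,\}.
\]
Observe that $S(q)$ is always a proper subset of $S$.

\begin{defn}
    Identify $\Delta$ with its set of chambers. Then $\Delta_T$ is the quotient of $\Delta\times\sigma$ in which $(c,q)$ and $(c',q)$ are identified when $c$ and $c'$ lie in a common residue of type $S(q)$. The class of $(c,q)$ is written $[c,q]$.
\end{defn}

This is the subcomplex described in the introduction. Any group acting on $\Delta$ acts on it, and the stabilizer of $[c,q]$ is the stabilizer of the $S(q)$-residue of $c$. When $\Delta=W$ we denote the complex by $X$. Thus $[w,q]=[w',q]$ in $X$ exactly when $w^{-1}w'\in W_{S(q)}$.

\begin{lemma}\label{lemma:simcon}
    If $|T|\geq3$, or if $T=\{s,t\}$ with $m_{st}=\infty$, then $X$ is simply connected.
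\end{lemma}

\begin{proof}
    The complex $X$ is the development of the simplex of groups with local groups $W_{S(q)}$. Its vertex groups are the $W_{S\setminus\{t\}}$ for $t\in T$. Under either hypothesis, each generator and each defining relation of $W$ is already present in one of them. So $W$ is the direct limit of the local groups, and \cite[II.12.20]{BH} applies.
\end{proof}

\subsection{The metric on \texorpdfstring{$\Delta_T$}{Delta T}}

If $\sigma$ has constant curvature $\kappa$, then $\Delta_T$ is an $M_\kappa$-simplicial complex with finitely many shapes, and we give it the intrinsic metric. The next lemma is the retraction argument of Bruhat and Tits, in the form used by Davis \cite{Davis}. We repeat it because the generators in $U$ fix whole simplices here.

\begin{lemma}\label{lemma:retract}
    Suppose $|T|\geq2$. If $X$ is $\CAT(\kappa)$, then so is $\Delta_T$.
\end{lemma}

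\begin{proof}
    Each apartment $\Sigma$ of $\Delta$ gives a copy $\Sigma_T\subseteq\Delta_T$ of $X$, and any two points lie in one such copy. For a chamber $c\in\Sigma$, the retraction onto $\Sigma$ centered at $c$ induces a retraction $\rho\colon\Delta_T\to\Sigma_T$. It is an isometry on each simplex, so it does not increase distances. Therefore $\Sigma_T$ is isometrically embedded. Moreover, $\rho$ is an isomorphism on each apartment containing $c$, so it preserves distances from the points $[c,q]$.

    Now take $x,y,z\in\Delta_T$, of perimeter less than $2\pi$ if $\kappa=1$. Choose $\Sigma$ with $x,y\in\Sigma_T$, and let $p=[c,q]$, with $c\in\Sigma$, be a point on the geodesic from $x$ to $y$ in $\Sigma_T$. With $\rho$ as above,
    \[
        d(p,z)=d(p,\rho z),\qquad d(x,\rho z)\leq d(x,z),\qquad d(y,\rho z)\leq d(y,z).
    \]
    In the model plane, the distance from a given point on a side of a triangle to the opposite vertex is a nondecreasing function of the other two side lengths. So the $\CAT(\kappa)$ inequality for $x,y,\rho z$ in $\Sigma_T$ shows that $d(p,z)$ is at most the comparison distance for $x,y,z$. Taking $z$ on another geodesic from $x$ to $y$ shows that the two geodesics coincide. Hence the inequality holds for every triangle.
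\end{proof}

\section{Links}

Most of this section is spent on the spherical case of Theorem~\ref{thm:ang} for the thin building.

\begin{prop}\label{prop:cat1}
    If $\sigma$ is a spherical simplex satisfying \textnormal{(ANG)}, then $X$ is $\CAT(1)$.
\end{prop}

We will use the link condition in the following form \cite[II.5.4]{BH}.

\begin{lemma}\label{lemma:link}
    Let $Y$ be a connected $M_\kappa$-polyhedral complex with finitely many shapes, in which the link of every vertex is $\CAT(1)$. If $\kappa\leq0$ and $Y$ is simply connected, or if $\kappa=1$ and $Y$ has no isometrically embedded circle of length less than $2\pi$, then $Y$ is $\CAT(\kappa)$.
\end{lemma}

\subsection{The function associated to a root}

Let $\sigma$ be as in Proposition~\ref{prop:cat1}, with $|T|\geq2$. Then there is a Euclidean space $E$ with a basis $\{e_t\}_{t\in T}$ of unit vectors such that
\[
    \sigma=\{\,q\in E: |q|=1,\ \langle q,e_t\rangle\geq0\text{ for all }t\in T\,\}
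\]
and $\langle e_s,e_t\rangle=-\cos\theta_{st}$. Condition (ANG) reads
\begin{equation}\label{eq:ang}
    B(\alpha_s,\alpha_t)\leq\langle e_s,e_t\rangle\leq0\qquad\text{for distinct }s,t\in T.
\end{equation}
Define a linear map $P\colon V\to E$ by $P\alpha_t=e_t$ for $t\in T$ and $P\alpha_u=0$ for $u\in U$. Since $B(\alpha_u,\alpha_t)\leq0$ for $u\in U$ and $t\in T$, a term by term comparison gives
\begin{equation}\label{eq:compare}
    \langle Px,e_t\rangle\geq B(x,\alpha_t)\qquad\text{if $t\in T$ and $x\in V$ has nonnegative coefficients.}
\end{equation}

Each $q\in\sigma$ determines $\hat q\in D$ by $\hat q(x)=\langle Px,q\rangle$, and $\hat q(\alpha_s)=0$ exactly when $s\in S(q)$. By (R3), the assignment $[w,q]\mapsto w\hat q$ is a well-defined injection of $X$ into the Tits cone, and the preimage of $wD$ is the simplex $[w,\sigma]$. For a root $\alpha$, we put
\[
    f_\alpha([w,q])=(w\hat q)(\alpha)=\langle Pw^{-1}\alpha,\,q\rangle .
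\]
This function is the restriction of a linear function on each simplex, and $f_{-\alpha}=-f_\alpha$.

To study $f_\alpha$ near a point we may, after translating, take the point to be $[1,q]$. Put $I=S(q)$ and $J=I\cap T$. The vectors $e_t$ with $t\in J$ lie in $q^\perp$, and the tangent cone of $\sigma$ at $q$ is
\[
    K=\{\,z\in q^\perp:\langle z,e_t\rangle\geq0\text{ for all }t\in J\,\}.
\]
For $z\in K$, let $J(z)=\{\,t\in J:\langle z,e_t\rangle=0\,\}$ and $I(z)=U\cup J(z)$. The tangent cone $C$ of $X$ at $[1,q]$ is the quotient of $W_I\times K$ in which $[v,z]=[v',z]$ when $v^{-1}v'\in W_{I(z)}$. It is the Euclidean cone over the link of $[1,q]$, and each of the maps $z\mapsto[v,z]$ from $K$ to $C$ is $1$-Lipschitz. The directional derivative of $f_\alpha$ is the function
\[
    g([v,z])=\langle Pv^{-1}\alpha,\,z\rangle
\]
on $C$. Our goal is the following convexity statement.

\begin{lemma}\label{lemma:convex}
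    Suppose $f_\alpha([1,q])>0$. If $\xi,\xi'\in C$ are unit vectors whose distance in the link is at least $\pi$, then $g(\xi)+g(\xi')\geq0$.
\end{lemma}

\subsection{Distances in the tangent cone}

Assume $f_\alpha([1,q])>0$. Then $\alpha$ has a positive coefficient at some element of $T\setminus J$. Since $W_I$ acts on $C$ by isometries, Lemma~\ref{lemma:antidom} lets us assume that $\alpha$ is positive and $I$-antidominant. For $v\in W_I$ we write $\beta(v)=v^{-1}\alpha-\alpha$, and we use the numbers $b_s$, $\nu_s$, $\mu_s$ of Lemma~\ref{lemma:coeff}.

Recall the description of nearest points in a polyhedral cone. If $J'\subseteq J$ and $\lambda\in q^\perp$, then the point of $\{\,z\in q^\perp:\langle z,e_t\rangle\geq0\text{ for }t\in J'\,\}$ nearest to $\lambda$ has the form
\begin{equation}\label{eq:kkt}
    \lambda'=\lambda+\sum_{t\in J'}\gamma_te_t,\qquad\text{with }\gamma_t\geq0\text{ and }\gamma_t\langle\lambda',e_t\rangle=0.
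\end{equation}

Let $a$ be the orthogonal projection of $P\alpha$ to $q^\perp$, and let $p=-a+\sum_{t\in J}\gamma_t^0e_t$ be the point of $K$ nearest to $-a$. Put $p_t=\langle p,e_t\rangle$. We claim that
\begin{equation}\label{eq:p}
    0\leq p_t\leq\nu_t\qquad\text{for }t\in J.
\end{equation}
If $\gamma_t^0>0$, then $p_t=0$ by \eqref{eq:kkt}. If $\gamma_t^0=0$, then \eqref{eq:ang} and \eqref{eq:compare} give $p_t\leq-\langle P\alpha,e_t\rangle\leq\nu_t$, as claimed.

Now define a function on $C$ by
\[
    \Psi([v,z])=|z-p|^2+2\langle P\beta(v),z\rangle=|z-p|^2+2\sum_{t\in J}b_t\langle z,e_t\rangle .
\]
It is well defined by (R2), and it is nonnegative by Lemma~\ref{lemma:coeff}(1). For $z\in K$ we have $\langle a,z\rangle\geq-\langle p,z\rangle$, and therefore
\begin{equation}\label{eq:psig}
    \Psi([v,z])\leq|z|^2+|p|^2+2g([v,z]).
\end{equation}

\begin{lemma}\label{lemma:zero}
    The only zero of $\Psi$ is $[1,p]$.
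\end{lemma}

\begin{proof}
    Clearly $\Psi([1,p])=0$. If $\Psi([v,z])=0$, then $z=p$ and $b_tp_t=0$ for all $t\in J$. Suppose $t\in J$ occurs in a reduced word for $v$. Then $b_t\geq2\nu_t\geq2p_t$ by Lemma~\ref{lemma:coeff}(1) and \eqref{eq:p}, which forces $p_t=0$. So $v\in W_{I(p)}$.
\end{proof}

The main computation says that $\sqrt\Psi$ can always be decreased at unit rate.

\begin{lemma}\label{lemma:descent}
    Let $z\in K$, and let $v\in W_I$ be the shortest element of $vW_{I(z)}$. Then there is $\lambda'\in q^\perp$ such that $z(\tau)=z+\tau(\lambda'-z)$ lies in $K$ for small $\tau\geq0$, and
    \[
        \Psi([v,z])\leq|\lambda'-z|^2,\qquad\frac{d}{d\tau}\Big|_{\tau=0^+}\Psi([v,z(\tau)])=-2|\lambda'-z|^2 .
    \]
\end{lemma}

\begin{proof}
    Put $\lambda=p-P\beta(v)$, and let $\lambda'$ be given by \eqref{eq:kkt} with $J'=J(z)$. Set $\gamma_t=0$ for $t\in J\setminus J'$ and $b_t'=b_t-\gamma_t$, so that
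    \[
        p-\lambda'=\sum_{t\in J}b_t'e_t .
    \]
    By the choice of $v$ and Lemma~\ref{lemma:coeff}(2), we have $\mu_s\geq0$ for all $s\in U\cup J'$. We show in three steps that $|\lambda'|\geq|p|$.

    First, every $b_t'$ is nonnegative. To see this, write $p-\lambda'=y^+-y^-$, where $y^+$ and $y^-$ are nonnegative combinations of disjoint sets of the $e_t$. If $b_t'<0$, then $\gamma_t>0$, so $\langle\lambda',e_t\rangle=0$ and $\langle p-\lambda',e_t\rangle=p_t\geq0$. Using \eqref{eq:ang}, we get
    \[
        0\leq\langle y^+-y^-,\,y^-\rangle\leq-|y^-|^2 ,
    \]
    and so $y^-=0$.

    Second, $\langle\lambda',e_t\rangle\leq\mu_t$ for every $t\in J$. If $\gamma_t>0$, then $t\in J'$ and the left side is $0$. If $\gamma_t=0$, then \eqref{eq:ang}, \eqref{eq:compare} and \eqref{eq:p} give
    \[
        \langle\lambda',e_t\rangle\leq p_t-\langle P\beta(v),e_t\rangle\leq\nu_t-B(\beta(v),\alpha_t)=\mu_t .
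    \]

    Third, these two facts and Lemma~\ref{lemma:coeff}(3) yield
    \begin{align*}
        |p|^2-|\lambda'|^2&=\sum_{t\in J}b_t'\bigl(p_t+\langle\lambda',e_t\rangle\bigr)\\
        &\leq\sum_{t\in J}b_t'(\nu_t+\mu_t)\\
        &=-\sum_{u\in U}b_u(\nu_u+\mu_u)-\sum_{t\in J'}\gamma_t(\nu_t+\mu_t)\ \leq\ 0 .
    \end{align*}

    Now $\langle\lambda',e_t\rangle\geq0$ for $t\in J'$, and $\langle z,e_t\rangle>0$ for $t\in J\setminus J'$. Thus $z(\tau)\in K$ for small $\tau\geq 0$. The vector $\lambda'-\lambda$ is orthogonal to both $z$ and $\lambda'$, hence to $z(\tau)$. It follows that
    \[
        \Psi([v,z(\tau)])=|z(\tau)|^2-2\langle\lambda,z(\tau)\rangle+|p|^2=(1-\tau)^2|\lambda'-z|^2+|p|^2-|\lambda'|^2 ,
    \]
    from which both assertions can be read off.
\end{proof}

A bound on the slope gives a bound on the distance, by the usual variational argument for Ekeland's principle.

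\begin{lemma}\label{lemma:dist}
    Every $\xi\in C$ satisfies $d(\xi,[1,p])\leq\sqrt{\Psi(\xi)}$.
\end{lemma}

\begin{proof}
    Write $\xi=[v_0,z_0]$ and fix $0<\varepsilon<1$. Let $\Omega$ be the finite set of $v\in W_I$ with $\ell(v)\leq\ell(v_0)$. The function
    \[
        h(v,z)=\sqrt{\Psi([v,z])}+(1-\varepsilon)\,d([v,z],\xi)
    \]
    is continuous on $\Omega\times K$ and is at least $|z-p|$, so it attains its minimum at some $(v,z)$. We may take $v$ to be shortest in $vW_{I(z)}$.

    Suppose $\Psi([v,z])>0$. Let $\lambda'$ be as in Lemma~\ref{lemma:descent}, and put $r=|\lambda'-z|$, so that $r\geq\sqrt{\Psi([v,z])}>0$. Along $z(\tau)$, the first term of $h$ has initial derivative $-r^2/\sqrt{\Psi([v,z])}\leq-r$, while the second term increases by at most $(1-\varepsilon)r\tau$. This contradicts minimality.

    So $[v,z]=[1,p]$ by Lemma~\ref{lemma:zero}, and $(1-\varepsilon)\,d([1,p],\xi)\leq h(v_0,z_0)=\sqrt{\Psi(\xi)}$. Let $\varepsilon\to0$.
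\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:convex}]
    For $r>0$, the points $r\xi$ and $r\xi'$ of $C$ are at distance $2r$. By the triangle inequality, Lemma~\ref{lemma:dist} and \eqref{eq:psig},
    \[
        2r\leq\sqrt{r^2+2r\,g(\xi)+|p|^2}+\sqrt{r^2+2r\,g(\xi')+|p|^2}.
    \]
    As $r\to\infty$, the right side is $2r+g(\xi)+g(\xi')+O(1/r)$.
\end{proof}

\subsection{Closed geodesics}

Let $\omega$ be a closed local geodesic of positive length in $X$, parametrized by arc length. It is made of finitely many segments, each contained in a simplex. At a point where two segments meet, the two directions are at distance at least $\pi$ in the link (see \cite[Chapter I.7]{BH}). We show that $\omega$ has length at least $2\pi$.

\subsubsection{Case 1: Some $f_\alpha$ takes both signs on $\omega$}

Put $F=f_\alpha\circ\omega$. On each segment, $F''=-F$. At a break point where $F>0$, Lemma~\ref{lemma:convex} says that the right derivative of $F$ is at least its left derivative.

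Let $(x_0,x_1)$ be a maximal interval on which $F>0$, so that $F(x_0)=F(x_1)=0$. We claim that $x_1-x_0\geq\pi$; this is Sturm's comparison argument. If not, there is a translate $H$ of the sine function which is positive on $[x_0,x_1]$. The Wronskian $F'H-FH'$ is constant on each segment and does not decrease at the break points, so it is nondecreasing on $(x_0,x_1)$. It has the same sign as $(F/H)'$. But $F/H$ is positive on the interval and vanishes at both ends, so its derivative is positive at some point and negative at a later one. This proves the claim.

The same applies to $-\alpha$. So $\omega$ contains two disjoint open arcs of length at least $\pi$.

\subsubsection{Case 2: No $f_\alpha$ takes both signs on $\omega$}

Let $\varphi_1,\dots,\varphi_k$ be the images in the Tits cone of the endpoints of the segments. By (R3), their sum lies in $wD$ for some $w$. For each $s$, the numbers $\varphi_i(w\alpha_s)$ have nonnegative sum, and no two of them have opposite signs. So they are all nonnegative, and every $\varphi_i$ lies in $wD$. The image of any point of a segment is a nonnegative combination of the images of its endpoints. Hence $\omega$ is contained in the single simplex $[w,\sigma]$.

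It is then a closed local geodesic of $\sigma$, that is, a great circle. Since $\sigma$ lies in an open hemisphere, this case does not occur.

\begin{proof}[Proof of Proposition~\ref{prop:cat1}]
    We induct on $|T|$, for all Coxeter systems at once. If $|T|=1$, then $X$ is discrete and there is nothing to prove. Otherwise $X$ is connected, since $[w,\sigma]$ meets $[ws,\sigma]$ for every $s\in S$. The link of a vertex of type $S\setminus\{t\}$ is the complex associated to $W_{S\setminus\{t\}}$, the subset $T\setminus\{t\}$, and the link of the corresponding vertex of $\sigma$. That spherical simplex has dihedral angles $\theta_{ss'}$ for $s,s'\in T\setminus\{t\}$, so it satisfies (ANG). By induction, the link is $\CAT(1)$. We have just seen that $X$ has no closed geodesic shorter than $2\pi$, so Lemma~\ref{lemma:link} applies.
\end{proof}

We can now deduce

\angthm*

\begin{proof}
    By Lemma~\ref{lemma:retract} it is enough to treat $X$. The case $\kappa=1$ is Proposition~\ref{prop:cat1}, so let $\kappa\leq0$. If $T=\{s,t\}$, then (ANG) says that $m_{st}=\infty$. Thus $X$ is simply connected in all cases by Lemma~\ref{lemma:simcon}. Its vertex links are described as in the previous proof, and they are $\CAT(1)$ by Proposition~\ref{prop:cat1}. We conclude by Lemma~\ref{lemma:link}.
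\end{proof}

\begin{rem}\label{rem:sharp}
    The upper bound in (ANG) cannot be dropped. Take $T=S=\{r,s,t\}$ with $m_{st}=3$ and $m_{rs}=m_{rt}=2$. Let $\theta_{st}=\pi/3$ and $\theta_{rs}=\pi/2$, and let $\theta_{rt}$ be slightly larger than $\pi/2$. The edge $\sigma_r$ has length $L$ with $\cos L=1/(2\sin\theta_{rt})>1/2$. So the fixed set of $r$ is a circle of length $6L<2\pi$, which is impossible in a $\CAT(1)$ space.

    Also, the Coxeter structure is used for more than the girth of the rank $2$ residues. Give the flag complex of affine $3$-space over a field the shape $A_3$. All of its vertex links are $\CAT(1)$. Yet three parallel lines which are not coplanar, together with the three planes they span in pairs, form a closed geodesic of length $6\arccos(1/\sqrt3)<2\pi$.
\end{rem}

\section{Property \texorpdfstring{$\FA_n$}{FA n}}

To apply Theorem~\ref{thm:ang} we need simplices satisfying (ANG). Let $B_T$ be the matrix $(B(\alpha_s,\alpha_t))_{s,t\in T}$. Recall that $T$ is spherical if and only if $B_T$ is positive definite, and that a connected $T$ is affine if and only if $B_T$ is positive semidefinite and singular \cite[Chapter 6]{Humphreys}. For $0\leq\tau\leq1$, put
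\[
    A_\tau=(1-\tau)B_T+\tau\,\mathrm{Id}.
\]
This matrix has diagonal entries $1$, and its other entries lie between those of $B_T$ and $0$. So any simplex with Gram matrix $A_\tau$ satisfies (ANG).

\begin{lemma}\label{lemma:euclid}
    If $T$ is connected and not spherical, then there is a Euclidean simplex with facets indexed by $T$ which satisfies \textnormal{(ANG)}.
\end{lemma}

\begin{proof}
    There is a unique $\tau_0\in[0,1)$ for which the least eigenvalue of $A_{\tau_0}$ is $0$. As $T$ is connected, the Perron--Frobenius theorem shows that the kernel of $A_{\tau_0}$ is spanned by a vector with positive entries. Thus $A_{\tau_0}$ is the Gram matrix of unit vectors $e_t$ which span $\mathbb R^{|T|-1}$ and satisfy a linear relation with positive coefficients. The inequalities $\langle x,e_t\rangle\geq-1$ define the required simplex.
\end{proof}

\mainthm*

\begin{proof}
    Among the residues stabilized by $G$, which include $\Delta$ itself, choose one of least rank. Call it $R$, and let $I$ be its type. Then $R$ is a building of type $(W_I,I)$.

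    Suppose $I$ is not $(n+1)$-spherical. Then it contains a minimal non-spherical subset $T$ with $2\leq|T|\leq n+1$, and $T$ is connected by minimality. By Lemma~\ref{lemma:euclid} and Theorem~\ref{thm:ang}, $R_T$ is a piecewise Euclidean $\CAT(0)$ complex of dimension $|T|-1\leq n$. So $G$ fixes a point of $R_T$. It therefore stabilizes a residue whose type is a proper subset of $I$, contrary to the choice of $R$.
\end{proof}

For the converse statements we use Farb's method. Helly's theorem for a complete $\CAT(0)$ space of topological dimension at most $n$ says that finitely many closed convex sets have a common point provided that any $n+1$ of them do (see \cite{Farb} and \cite{Bridson12}). Finite groups have fixed points in such a space, and fixed sets are closed and convex. This gives

\begin{lemma}\label{lemma:helly}
    Suppose $G$ is generated by finitely many subgroups, and any $n+1$ or fewer of them generate a finite group. Then $G$ has strong $\FA_n$.
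\end{lemma}

\kmthm*

\begin{proof}
    We use the standard structure of $G$ from \cite[Chapter 8]{AB}. For $s\in S$, let $L_s$ be generated by the torus and the two root groups of $\pm\alpha_s$. The $L_s$ generate $G$. If $J$ is spherical, then the $L_s$ with $s\in J$ generate a Levi subgroup of spherical type, which is finite because the field is. So if $S$ is $(n+1)$-spherical, then $G$ has strong $\FA_n$ by Lemma~\ref{lemma:helly}. Strong $\FA_n$ implies $\FA_n$.

    Finally, $G$ acts chamber-transitively on a building of type $(W,S)$, so it stabilizes no proper residue. If $G$ has $\FA_n$, then $S$ is $(n+1)$-spherical by Theorem~\ref{thm:main}.
\end{proof}

\maxthm*

\begin{proof}
    If $I$ is $(n+1)$-spherical, then $W_I$ has $\FA_n$ by Lemma~\ref{lemma:helly}. By Theorem~\ref{thm:main} for the building $W$, every subgroup with $\FA_n$ lies in a conjugate of such a $W_I$, and we may take $I$ maximal. So it remains to show that if $I$ and $I'$ are maximal $(n+1)$-spherical and $W_I\leq wW_{I'}w^{-1}$, then equality holds.

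    Let $d$ be the shortest element of $W_IwW_{I'}$. Kilmoyer's description of intersections of parabolic subgroups gives $d^{-1}Id\subseteq I'$ (see \cite[Section 2.3]{Barnhill}). By (R1), $d^{-1}$ then carries each $\alpha_t$ with $t\in I$ to a simple root.

    Suppose $d\neq1$, and choose $s$ with $d^{-1}\alpha_s$ negative. Then $s\notin I$. By linear independence, $d^{-1}\alpha_s$ has a negative coefficient outside $d^{-1}Id$. Hence $d^{-1}$ makes negative every positive root of $W_{I\cup\{s\}}$ which involves $\alpha_s$, and so there are only finitely many such roots. In an infinite irreducible Coxeter group, infinitely many roots lie outside any proper standard subsystem \cite[Proposition 4.2]{Deodhar}. So the component of $I\cup\{s\}$ containing $s$ is spherical. Its other components are contained in $I$. Thus $I\cup\{s\}$ is $(n+1)$-spherical, a contradiction.

    Therefore $d=1$. Then $I\subseteq I'$, so $I=I'$ by maximality, and $w\in W_I$.
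\end{proof}

The diagram argument in the next proof is the one behind Caprace's observation mentioned in the introduction.

\begin{cor}\label{cor:eight}
    A group with $\FA_8$ acting on a building of finite rank stabilizes a residue all of whose irreducible factors are spherical or affine. In particular, this holds for the mapping class group of a closed orientable surface of genus $g\geq9$.
\end{cor}

\begin{proof}
    By Theorem~\ref{thm:main}, it suffices to show that a connected $9$-spherical diagram $\Gamma$ with at least $10$ vertices is spherical or affine. Any connected subdiagram with at most $9$ vertices lies in a connected one with exactly $9$, and hence has type $A$, $B$ or $D$. So $\Gamma$ has no cycle of length at most $9$, its labels are at most $4$, and its valences are at most $3$. The edges at a vertex of valence $3$ are labeled $3$, and at least two of them end in leaves of $\Gamma$. An edge labeled $4$ also ends in a leaf. Thus $\Gamma$ is a cycle with all labels $3$, or a path each of whose ends is plain, labeled $4$, or forked. All such diagrams are spherical or affine.

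    The mapping class group fixes a point whenever it acts by semisimple isometries on a complete $\CAT(0)$ space of dimension less than $g$ \cite{Bridson12}. Cellular isometries of complexes with finitely many shapes are semisimple \cite{Bridson99}. So the group has $\FA_{g-1}$.
\end{proof}

\section{Negative curvature}

It remains to prove

\negthm*

\begin{proof}
    Let $T\subseteq S$ be connected and neither spherical nor affine. Then $|T|\geq3$, and $B_T$ has a negative eigenvalue. So the number $\tau_0$ in the proof of Lemma~\ref{lemma:euclid} is positive. The kernel of $A_{\tau_0}$ is spanned by a positive vector, so every proper principal submatrix of $A_{\tau_0}$ is positive definite. For $\tau$ slightly smaller than $\tau_0$ this remains true, and $A_\tau$ has signature $(|T|-1,1)$. A symmetric matrix with these two properties, with diagonal entries $1$ and all other entries nonpositive, is the Gram matrix of a compact hyperbolic simplex \cite{Vinberg}. This simplex satisfies (ANG), so $\Delta_T$ is $\CAT(-1)$ by Theorem~\ref{thm:ang}.

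    Taking $T=S$ gives the first statement. For the second, take $T$ minimal such that $B_T$ is not positive semidefinite. Then $T$ is connected. The form $B_T$ is nondegenerate, since otherwise we could add an element of its kernel to a negative vector and obtain a negative vector of smaller support. Hence $W_T$ is a hyperbolic Coxeter group in the sense of \cite[Sections 6.8 and 6.9]{Humphreys}, and these have rank at most $10$.
\end{proof}

In particular, a Kac--Moody group of irreducible indefinite type whose Weyl group is not affine acts without a fixed point on a $\CAT(-1)$ complex of dimension at most $9$, whatever its rank and its ground field.

\begin{thebibliography}{FGLS25}

\bibitem[AB08]{AB}
P.~Abramenko and K.~S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[Bar06]{Barnhill}
A.~K. Barnhill, \emph{The $\mathrm{FA}_n$ Conjecture for Coxeter groups}, Algebr. Geom. Topol. \textbf{6} (2006), 2117--2150.

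\bibitem[BB05]{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[Bri99]{Bridson99}
M.~R. Bridson, \emph{On the semisimplicity of polyhedral isometries}, Proc. Amer. Math. Soc. \textbf{127} (1999), 2143--2146.

\bibitem[Bri12]{Bridson12}
M.~R. Bridson, \emph{On the dimension of $\mathrm{CAT}(0)$ spaces where mapping class groups act}, J. Reine Angew. Math. \textbf{673} (2012), 55--68.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Grundlehren der mathematischen Wissenschaften 319, Springer, 1999.

\bibitem[CR09]{CR}
P.-E. Caprace and B.~R\'emy, \emph{Simplicity and superrigidity of twin building lattices}, Invent. Math. \textbf{176} (2009), 169--221.

\bibitem[CD93]{CD}
R.~Charney and M.~Davis, \emph{Singular metrics of nonpositive curvature on branched covers of Riemannian manifolds}, Amer. J. Math. \textbf{115} (1993), 929--1009.

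\bibitem[Dav98]{Davis}
M.~W. Davis, \emph{Buildings are $\mathrm{CAT}(0)$}, in: Geometry and Cohomology in Group Theory, London Math. Soc. Lecture Note Ser. 252, Cambridge Univ. Press, 1998, 108--123.

\bibitem[Deo82]{Deodhar}
V.~V. Deodhar, \emph{On the root system of a Coxeter group}, Comm. Algebra \textbf{10} (1982), 611--630.

\bibitem[Far09]{Farb}
B.~Farb, \emph{Group actions and Helly's theorem}, Adv. Math. \textbf{222} (2009), 1574--1588.

\bibitem[FGLS25]{FGLS}
E.~Field, R.~Gupta, R.~A. Lyman and E.~Stark, \emph{Conformal dimension bounds for certain Coxeter group Bowditch boundaries}, arXiv:2504.12404.

\bibitem[Gol23]{Goldman}
K.~Goldman, \emph{$\mathrm{CAT}(0)$ and cubulated Shephard groups}, arXiv:2310.10883.

\bibitem[GH25]{GH}
K.~Goldman and A.~Herron, \emph{The Deligne complex for the $B_3$ Artin group}, arXiv:2503.15820.

\bibitem[Hua24]{Huang}
J.~Huang, \emph{Labeled four cycles and the $K(\pi,1)$-conjecture for Artin groups}, Invent. Math. \textbf{238} (2024), 905--994.

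\bibitem[Hum90]{Humphreys}
J.~E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge Univ. Press, 1990.

\bibitem[MT09]{MT}
M.~Mihalik and S.~Tschantz, \emph{Visual decompositions of Coxeter groups}, Groups Geom. Dyn. \textbf{3} (2009), 173--198.

\bibitem[Mou88]{Moussong}
G.~Moussong, \emph{Hyperbolic Coxeter groups}, Ph.D. thesis, The Ohio State University, 1988.

\bibitem[Ser80]{Serre}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sta91]{Stallings}
J.~R. Stallings, \emph{Non-positively curved triangles of groups}, in: Group Theory from a Geometrical Viewpoint, World Scientific, 1991, 491--503.

\bibitem[Vin85]{Vinberg}
E.~B. Vinberg, \emph{Hyperbolic reflection groups}, Russian Math. Surveys \textbf{40} (1985), 31--75.

\end{thebibliography}

\end{document}
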